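\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\Cap}{\widehat{\mathcal{C}}\langle\mN,f,r\rangle}
\newcommand{\ein}{\mathrm{In}}
\newcommand{\eout}{\mathrm{Out}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\mincut}{\mathrm{mincut}}
\newcommand{\Rank}{\mathrm{Rank}}

\begin{document}

\title{Target-Function Security for Linear Functions:\\
A Counting Proof of the Upper Bound, and Its Tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a directed acyclic network whose sink node must compute, with zero
error, the sum of the source messages over a finite field, while a wiretapper
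who reads any $r$ edges must learn nothing about this sum. Bai, Guang and Yeung
proved an upper bound on the secure computing capacity of this model for every
topology and every $r$. Their proof and those of the later generalizations are
entropy calculations. We first prove the bound in full by counting: on a
suitable set of inputs, the sum takes every value and is determined by the
unobserved edges of the cut. The proof uses no information inequality and no
earlier result. We then show by a short linear code construction that the bound
is always attained. The capacity is therefore
$\min\{C_{\min},(C_{\min}^S-r)^+\}$, where $C_{\min}$ is the least number of
edges separating the sink node from some source node and $C_{\min}^S$ is the
least number separating it from all of them.
\end{abstract}

\section{Introduction}

In \emph{secure network function computation}, formulated by Guang, Bai and
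Yeung \cite{PartI}, a sink node evaluates a target function of messages held at
several source nodes, and a second function of these messages is kept from a
wiretapper. The problem combines network function computation
\cite{AFKZ,HTYG} with secure network coding \cite{CY,ESS}. This paper concerns
\emph{target-function security}, in which both functions are the algebraic sum
over a finite field and the wiretapper may read any $r$ edges.

Li and Li \cite{LL} studied the secrecy of a sum when the edges have unlimited
capacity. Xu, Ge and Liu \cite{XGL} considered unit capacities under the name
\emph{user security}, and gave an upper bound for codes without keys. For
general codes, the main theorem of Bai, Guang and Yeung
\cite[Theorem~1]{PartII} bounds the capacity by $|C|-|W|$ for every
\emph{valid} pair of a cut set $C$ and a wiretap set $W$. They also proved the
lower bound $C_{\min}-r$ \cite[Theorem~8]{PartII}, which leaves a gap in
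general. Upper bounds for vector-linear functions and for arbitrary functions
were later obtained by Xu, Chen and Ge \cite{XCG} and by Zhou and Fu \cite{ZF},
respectively. All of these upper bounds are derived with entropy.

Our results are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:pre} recalls the model of \cite{PartII}.
\item Section~\ref{sec:upper} contains the new proof of
\cite[Theorem~1]{PartII}, for arbitrary (possibly nonlinear) codes with
arbitrary keys. One count handles both kinds of valid pair.
\item Section~\ref{sec:code} constructs linear codes that meet the bound. This
determines the capacity, which to our knowledge was open, and implies
\cite[Theorem~8]{PartII}. The proof in Section~\ref{sec:upper} does not depend
on this section.
\item Section~\ref{sec:comp} compares the arguments with the earlier ones and
identifies the ideas that we borrow. Section~\ref{sec:concl} concludes.
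\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{The Network}

A network $\mN$ consists of a finite directed acyclic graph with edge set
$\mathcal{E}$, source nodes $S=\{\sigma_1,\dots,\sigma_s\}$, and a sink node
$\rho\notin S$. Parallel edges are permitted. We write $\ein(v)$ and $\eout(v)$
for the sets of edges entering and leaving a node $v$. No edge enters a source
node, no edge leaves $\rho$, and every node other than $\rho$ has a path to
$\rho$. For nonempty $U\subseteq S$, let $\mincut(U,\rho)$ be the least size of
an edge set that meets every path from $U$ to $\rho$. Put
\[
C_{\min}=\min_{1\le i\le s}\mincut(\{\sigma_i\},\rho),
\qquad C_{\min}^S=\mincut(S,\rho).
\]
For an integer $r\ge0$, the \emph{security level}, the collection of wiretap
sets is $\mW_r=\{W\subseteq\mathcal{E}:|W|\le r\}$.

\subsection{Secure Network Codes}

In an $(\ell,n)$ code, with $\ell\ge0$ and $n\ge1$, the source node $\sigma_i$
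holds a message $m_i\in\Fq^\ell$ and a key $k_i$ from a finite set, which is a
singleton if no key is used. All messages and keys are uniform and mutually
independent. We call $x=(x_1,\dots,x_s)$, where $x_i=(m_i,k_i)$, an
\emph{input}. Every input has positive probability. The target function is
\[
f(x)=m_1+m_2+\cdots+m_s\in\Fq^\ell .
\]
Each edge $e$ carries a word $y_e(x)\in\Fq^n$. This word is a function of $x_i$
if $\tail(e)=\sigma_i$, and otherwise a function of the words on
$\ein(\tail(e))$. For an edge set $W$, let $y_W(x)=(y_e(x):e\in W)$. With $X$
denoting the random input, the code is \emph{admissible} if it satisfies
\begin{itemize}
\item the \emph{computability condition}: $y_{\ein(\rho)}(x)$ determines $f(x)$;
\item the \emph{security condition}: $y_W(X)$ and $f(X)$ are independent for
every $W\in\mW_r$.
\end{itemize}
This model is denoted by $\langle\mN,f,r\rangle$. Its \emph{secure computing
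capacity} $\Cap$ is the supremum of $\ell/n$ over all admissible $(\ell,n)$
codes.

\section{Upper Bound on the Secure Computing Capacity}\label{sec:upper}

For edge sets $C$ and $W$, define
\begin{align*}
I_C&=\{\sigma\in S:\text{ every path from $\sigma$ to $\rho$ contains an edge of $C$}\},\\
D_W&=\{\sigma\in S:\text{ some path from $\sigma$ contains an edge of $W$}\}.
\end{align*}
As in \cite{PartII}, a pair $(C,W)$ with $W\in\mW_r$ and $W\subseteq C$ is
\emph{valid} if one of the following holds:

\noindent\textbf{cond 1:} $I_C\setminus D_W\neq\emptyset$;

\noindent\textbf{cond 2:} $D_W=I_C=S$.

\noindent In either case $I_C\ne\emptyset$, that is, $C$ is a cut set.

\begin{thm}[{\cite[Theorem 1]{PartII}}]\label{thm:upper}
For every network $\mN$, every finite field $\Fq$ and every $r\ge0$,
\[
\Cap\le\min_{(C,W)\ \mathrm{valid}}\big(|C|-|W|\big).
\]
\end{thm}

\begin{IEEEproof}
Fix an admissible $(\ell,n)$ code. If two inputs give different words on an
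edge $e$, then either $\tail(e)$ is a source node at which they differ, or they
give different words on an edge entering $\tail(e)$. Walking backwards in the
acyclic graph, we obtain:
\begin{itemize}
\item[$(*)$] some path ending with $e$ starts at a source node where the two
inputs differ, and the words differ on every edge of this path.
\end{itemize}
Now fix a valid pair $(C,W)$ and an input $x^0$, and let
\[
\mX=\big\{x:\ y_W(x)=y_W(x^0),\text{ and }x_i=x_i^0
\text{ for all }\sigma_i\notin I_C\big\}.
\]

\emph{(a) On $\mX$, the sum takes all $q^\ell$ values.} Under cond~1, start
from $x^0$ and vary the message of one source node in $I_C\setminus D_W$. The
sum runs through $\Fq^\ell$, and by $(*)$ the words on $W$ do not change. Under
cond~2, $\mX$ is just the event $y_W(X)=y_W(x^0)$, and by the security
condition the sum remains uniform given this event.

\emph{(b) On $\mX$, the words on $C\setminus W$ determine the sum.} Two inputs
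in $\mX$ with different sums give different words on some edge entering $\rho$.
The path given by $(*)$ starts in $I_C$, since the inputs agree at the other
source nodes. It therefore contains an edge of $C$. The words on this edge
differ, so it lies in $C\setminus W$.

By (a) and (b), $q^\ell\le q^{n|C\setminus W|}$, that is, $\ell/n\le|C|-|W|$.
\end{IEEEproof}

\medskip

The security condition entered only in (a), and only through the fact that no
observation rules out a value of the sum. The bound therefore also holds under
this weaker requirement.

Two particular valid pairs give the following estimate, which is contained in
\cite[Corollary~2]{PartII}. We write $t^+=\max\{t,0\}$.

\begin{cor}\label{cor:closed}
$\displaystyle \Cap\le\min_{(C,W)\ \mathrm{valid}}\big(|C|-|W|\big)
\le\min\big\{C_{\min},(C_{\min}^S-r)^+\big\}$.
\end{cor}

\begin{IEEEproof}
If $I_C\ne\emptyset$ and $|C|=C_{\min}$, then $(C,\emptyset)$ satisfies cond~1.
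If $I_C=S$ and $|C|=C_{\min}^S$, take $W\subseteq C$ of size $\min\{r,|C|\}$.
Then $(C,W)$ satisfies cond~1 when $D_W\ne S$, and cond~2 when $D_W=S$.
\end{IEEEproof}

\section{Construction of Optimal Linear Secure Network Codes}\label{sec:code}

We write $\langle A\rangle$ for the column space of a matrix $A$. Apart from
elementary algebra, we need only Menger's theorem \cite{BG}: for nonempty
$U\subseteq S$, there are $\mincut(U,\rho)$ pairwise edge-disjoint paths from
$U$ to $\rho$.

\subsection{Code Construction}

\begin{thm}\label{thm:code}
Let $\ell$ be a positive integer with $\ell\le C_{\min}$ and
$\ell+r\le C_{\min}^S$. If $q>|\mW_r|+s$, then $\langle\mN,f,r\rangle$ has an
admissible $(\ell,1)$ code that is linear over $\Fq$.
\end{thm}

\begin{IEEEproof}
Let $E_i=\eout(\sigma_i)$ and $E_S=E_1\cup\dots\cup E_s$. For a matrix or
column vector $A$ with rows indexed by $E_S$, let $A^{(i)}$ consist of the rows
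indexed by $E_i$. The symbols on the edges of $E_S$ form a row vector
$z=(z_1,\dots,z_s)$, with $z_i\in\Fq^{E_i}$, to be specified in Step~3. Every
other edge $e$ carries
\[
y_e=\sum_{d\in\ein(\tail(e))}a_{d,e}\,y_d
\]
for some coefficients $a_{d,e}\in\Fq$. Thus $y_e=zh_e$ for every edge $e$,
where $h_e\in\Fq^{E_S}$ is a column vector. Its entry at $c\in E_S$ is the sum,
over all paths with first edge $c$ and last edge $e$, of the product of the
coefficients along the path. Put $H_W=[h_e:e\in W]$ and $H=H_{\ein(\rho)}$.

\medskip
\noindent\textbf{Step 1 (the intermediate nodes).} We choose the coefficients
so that
\begin{equation}\label{eq:ranks}
\Rank(H)\ge\ell+r\qquad\text{and}\qquad
\Rank(H^{(i)})\ge\ell,\quad 1\le i\le s.
\end{equation}
Take $\ell+r$ edge-disjoint paths from $S$ to $\rho$. Consider the submatrix of
$H$ whose rows and columns are indexed by their first and last edges,
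respectively. It becomes the identity matrix if we set $a_{d,e}=1$ when $d,e$
are consecutive on one of these paths, and $a_{d,e}=0$ otherwise. Its
determinant $\Delta_0$ is therefore a nonzero polynomial in the coefficients.
In the same way, $\ell$ edge-disjoint paths from $\sigma_i$ to $\rho$ give an
$\ell\times\ell$ minor $\Delta_i$ of $H^{(i)}$ that is a nonzero polynomial.

A path uses a given pair $(d,e)$ at most once. Splitting paths at this pair
gives $H=H'+a_{d,e}\,uv$, where the matrix $H'$, the column $u$ and the row $v$
do not involve $a_{d,e}$. As $uv$ has rank at most one, every minor of $H$ has
degree at most one in $a_{d,e}$. The nonzero polynomial
$\Delta_0\Delta_1\cdots\Delta_s$ thus has degree at most $s+1<q$ in each
variable, so it is nonzero at some choice of coefficients in $\Fq$. This choice
satisfies \eqref{eq:ranks}.

\medskip
\noindent\textbf{Step 2 (the sink node).} On $V=\langle H\rangle$, consider the
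$|\mW_r|+s$ linear maps
\[
b\mapsto b^{(i)}\quad(1\le i\le s),\qquad\qquad
b\mapsto b+\langle H_W\rangle\in\Fq^{E_S}/\langle H_W\rangle\quad(W\in\mW_r).
\]
Each has rank at least $\ell$, by \eqref{eq:ranks} and
$\dim\langle H_W\rangle\le r$. We choose $b_1,\dots,b_\ell\in V$ in turn,
keeping their images under each of these maps $\pi$ linearly independent. When
$b_j$ is to be chosen, $\pi$ excludes the vectors $b$ for which $\pi(b)$ lies
in the span of $\pi(b_1),\dots,\pi(b_{j-1})$. As $j-1<\ell$, these form a
proper subspace of $V$, with at most $|V|/q$ elements. There are fewer than $q$
maps, so some vector remains.

The matrix $B=[b_1\ \cdots\ b_\ell]$ equals $HD$ for some matrix $D$, and
\begin{itemize}
\item[(i)] $\Rank(B^{(i)})=\ell$ for $1\le i\le s$;
\item[(ii)] the columns of $B$ are linearly independent modulo
$\langle H_W\rangle$ for every $W\in\mW_r$.
\end{itemize}

\medskip
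\noindent\textbf{Step 3 (the source nodes).} By (i), we may append columns to
$B^{(i)}$ to obtain an invertible $|E_i|\times|E_i|$ matrix $Q_i$. The source
node $\sigma_i$ takes a uniform key $k_i\in\Fq^{|E_i|-\ell}$ and sends
\[
z_i=(m_i\ \ k_i)\,Q_i^{-1}.
\]
Then $z_iB^{(i)}=m_i$, and $z$ is uniformly distributed on $\Fq^{E_S}$.

\medskip
\noindent\textbf{Verification of computability.} The sink node receives $zH$
and computes
\[
zHD=zB=\sum_{i=1}^s z_iB^{(i)}=\sum_{i=1}^s m_i .
\]

\noindent\textbf{Verification of security.} For $W\in\mW_r$, let the columns of
$G$ be a basis of $\langle H_W\rangle$. By (ii), the matrix $[B\ \,G]$ has full
column rank, so the pair $(zB,zG)$ is uniformly distributed. The sum $zB$ is
therefore independent of $zG$, which determines the observation $zH_W$.
\end{IEEEproof}

\subsection{The Secure Computing Capacity}

\begin{thm}\label{thm:cap}
For every network $\mN$, every finite field $\Fq$ and every $r\ge0$,
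\[
\Cap=\min_{(C,W)\ \mathrm{valid}}\big(|C|-|W|\big)
=\min\big\{C_{\min},(C_{\min}^S-r)^+\big\}.
\]
\end{thm}

\begin{IEEEproof}
Let $\ell$ be the right-hand side. By Corollary~\ref{cor:closed}, it suffices
to prove $\Cap\ge\ell$, and we may assume $\ell\ge1$. Choose $L$ with
$q^L>|\mW_r|+s$. Theorem~\ref{thm:code} gives an admissible $(\ell,1)$ code
over $\mathbb{F}_{q^L}$. A basis of $\mathbb{F}_{q^L}$ over $\Fq$ identifies
this field with $\Fq^L$, preserving sums and uniform distributions. The code
thereby becomes an admissible $(\ell L,L)$ code over $\Fq$, of rate $\ell$.
\end{IEEEproof}

\medskip

Since $C_{\min}^S\ge C_{\min}$, Theorem~\ref{thm:cap} implies the lower bound
$C_{\min}-r$ of \cite[Theorem~8]{PartII}.

\subsection{An Example}

\begin{example}
Let each of $\sigma_1$ and $\sigma_2$ be joined to $\rho$ by two parallel
edges, and let $q=3$ and $r=2$. Then $C_{\min}-r=0$, whereas $C_{\min}^S=4$ and
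the capacity is $2$. Here $H$ is the $4\times4$ identity matrix, and we may take
\[
B^{\top}=\begin{bmatrix}1&0&1&1\\0&1&1&2\end{bmatrix}.
\]
Both $B^{(1)}$ and $B^{(2)}$ are invertible, which gives (i). Up to sign, the
nonzero vectors of $\langle B\rangle$ are $(1,0,1,1)$, $(0,1,1,2)$, $(1,1,2,0)$
and $(1,2,0,2)$. None is supported on two coordinates, which gives (ii). Step~3
now yields an admissible $(2,1)$ code.
\end{example}

This code uses no key. Like \cite[Example~1]{PartII}, it shows that the
condition $r<\min\{C_{\min},s\}$, stated in \cite[Section~V]{XGL} for the
existence of keyless codes, is not necessary.

\section{Comparison with Earlier Proofs and Constructions}\label{sec:comp}

\subsection{The Upper Bound}

The proof in \cite{PartII} first enlarges $C$ to a global cut set, in order to
show that the partial sum over $I_C$ has zero entropy given the words on $C$
and the messages and keys outside $I_C$. Under cond~1 it proves a second
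identity, which says that observing $W$ does not reduce the conditional entropy
of that partial sum. It then runs a separate chain of information inequalities
for each of the two conditions. The proofs in \cite{XCG,ZF}, which cover more
general functions, use the same enlarged cut and analogous entropy identities.

Another proof can be assembled from earlier work in three parts. One reduces
the minimum over valid pairs to the closed form, using the inclusion
$I_C\setminus D_W\subseteq I_{C\setminus W}$ from the proof of
\cite[Theorem~6]{PartII}. One then invokes the bound $C_{\min}$ for computation
without security. Finally, one applies an entropy argument to a global cut set.
The last two parts are the approach of \cite[Theorem~5.5]{XGL}.

The proof in Section~\ref{sec:upper} needs no enlarged cut, partial sum,
entropy, reduction or imported bound. The two conditions are distinguished only
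in the two sentences that prove (a). Its ingredients are classical. Counting
the words on a cut with the other sources held fixed is the method of
Appuswamy \emph{et al.} \cite{AFKZ} and Huang \emph{et al.} \cite{HTYG} for
computation without security. Counting the secrets consistent with one
observation goes back to Shannon \cite{Shannon}. What we add is the set $\mX$,
on which a single count does both jobs.

\subsection{The Code Construction}

Step~1 is the polynomial method of Koetter and M\'edard \cite{KM}, with a degree
bound as in Ho \emph{et al.} \cite{Ho}. Step~2 is the greedy choice of vectors
in \cite[Section~V-B]{PartII}, with the same field size. We do not pursue the
further reduction of the field size given there. Step~3 is the coset coding of
Ozarow and Wyner \cite{OW}, applied to networks in \cite{ESS}, here performed
separately at each source node.

The gain in rate comes from \eqref{eq:ranks}. The construction in \cite{PartII}
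starts from a code that computes $\ell+r$ sums. This requires rank $\ell+r$
from \emph{each} source node, and so forces $\ell+r\le C_{\min}$. Step~2 needs
only rank $\ell$ from each source node and rank $\ell+r$ from all of them
\emph{together}. These two requirements are exactly the two terms of the upper
bound.

\section{Conclusion}\label{sec:concl}

The upper bound of Bai, Guang and Yeung for target-function security follows
from counting the words on the unobserved part of a cut, over a set of inputs
that the wiretapper cannot tell apart. Linear codes attain this bound on every
network, so the secure computing capacity of the algebraic sum is
$\min\{C_{\min},(C_{\min}^S-r)^+\}$. Our codes may reveal individual source
messages, and we make no claim about the source-security capacity studied in
\cite{PartI}.

\begin{thebibliography}{99}

\bibitem{PartI} X.~Guang, Y.~Bai, and R.~W. Yeung, ``Secure network function
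computation for linear functions---Part I: Source security,'' \emph{IEEE Trans.
Inf. Theory}, vol.~70, 2024; arXiv:2207.06757.

\bibitem{AFKZ} R.~Appuswamy, M.~Franceschetti, N.~Karamchandani, and K.~Zeger,
``Network coding for computing: Cut-set bounds,'' \emph{IEEE Trans. Inf.
Theory}, vol.~57, no.~2, 2011.

\bibitem{HTYG} C.~Huang, Z.~Tan, S.~Yang, and X.~Guang, ``Comments on cut-set
bounds on network function computation,'' \emph{IEEE Trans. Inf. Theory},
vol.~64, no.~9, 2018.

\bibitem{CY} N.~Cai and R.~W. Yeung, ``Secure network coding on a wiretap
network,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~1, 2011.

\bibitem{ESS} S.~El~Rouayheb, E.~Soljanin, and A.~Sprintson, ``Secure network
coding for wiretap networks of type II,'' \emph{IEEE Trans. Inf. Theory},
vol.~58, no.~3, 2012.

\bibitem{LL} S.~Li and C.~T. Li, ``Arithmetic network coding for secret sum
computation,'' arXiv:2201.03032, 2022.

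\bibitem{XGL} M.~Xu, G.~Ge, and M.~Liu, ``Network function computation with
different secure conditions,'' arXiv:2206.05468, 2022.

\bibitem{PartII} Y.~Bai, X.~Guang, and R.~W. Yeung, ``Secure network function
computation for linear functions, Part II: Target-function security,''
arXiv:2504.17514, 2025.

\bibitem{XCG} M.~Xu, Q.~Chen, and G.~Ge, ``Network function computation with
vector linear target function and security function,'' arXiv:2602.07316, 2026.

\bibitem{ZF} Q.~Zhou and F.-W. Fu, ``Secure network function computation for
general target and security functions,'' arXiv:2604.01051, 2026.

\bibitem{BG} J.~Bang-Jensen and G.~Gutin, \emph{Digraphs: Theory, Algorithms
and Applications}, 2nd~ed. Springer, 2009.

\bibitem{Shannon} C.~E. Shannon, ``Communication theory of secrecy systems,''
\emph{Bell Syst. Tech. J.}, vol.~28, no.~4, 1949.

\bibitem{KM} R.~Koetter and M.~M\'edard, ``An algebraic approach to network
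coding,'' \emph{IEEE/ACM Trans. Netw.}, vol.~11, no.~5, 2003.

\bibitem{Ho} T.~Ho, M.~M\'edard, R.~Koetter, D.~R. Karger, M.~Effros, J.~Shi,
and B.~Leong, ``A random linear network coding approach to multicast,''
\emph{IEEE Trans. Inf. Theory}, vol.~52, no.~10, 2006.

\bibitem{OW} L.~H. Ozarow and A.~D. Wyner, ``Wire-tap channel II,'' \emph{AT\&T
Bell Lab. Tech. J.}, vol.~63, no.~10, 1984.

\end{thebibliography}

\end{document}
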